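\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdry}{\partial}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\GHto}{\stackrel{\mathrm{GH}}{\longrightarrow}}
\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1:} \textit{#2}\par
  \smallskip\noindent\textbf{Proof of Claim #1:} }

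\begin{document}

\title{Rectifiability of Limits of Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gromov--Hausdorff (GH) and Sormani--Wenger intrinsic flat (SWIF) limits of noncollapsing $n$-manifolds with boundary and Ricci curvature bounded below, with no bound on the second fundamental form. Perales proved that the two limits agree away from the limit of the boundaries. We estimate the size of that remaining set: the part of it which is touched by interior balls has $\sigma$-finite $\Hm^{n-1}$ measure, and the part which is reached by wide interior cones has dimension less than $n$. When the boundary injectivity radii are bounded below, we conclude that the two limits agree outside a set of finite $\Hm^{n-1}$ measure, that the GH limit is countably $\Hm^n$ rectifiable, and that the volumes converge to its $\Hm^n$ measure. For $n\ge5$ we construct such a sequence, with nonnegative Ricci curvature, whose two limits are different.
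\end{abstract}

\maketitle

\section{Introduction}

Limits of closed manifolds with a lower Ricci curvature bound and an upper diameter bound are well understood in the noncollapsing case. Gromov--Hausdorff (GH) limits exist by Gromov \cite{Gromov}, and they are rectifiable by the theory of Cheeger--Colding. For oriented manifolds with $\ric\ge0$, Sormani--Wenger \cite{SW1} identified them with the intrinsic flat (SWIF) limits defined in \cite{SW2}. Matveev--Portegies \cite{MP} allowed any lower bound and showed that the mass measure of the limit current is $\Hm^n$. Mondino--Perales \cite{MoP} extended this to RCD spaces and Kato limits without boundary.

For manifolds with boundary, most of the theory assumes bounds on the second fundamental form; see Wong \cite{Wong}, Yamaguchi--Zhang \cite{YZ} and Huang--Yamaguchi \cite{HY}. Convex boundaries lead to noncollapsed RCD spaces, whose boundaries were analyzed by Bru\`e--Naber--Semola \cite{BNS} and, as currents, by Cavallucci--Marti--Mondino--Perales \cite{CMMP}.

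Without such bounds, Perales--Sormani \cite{PS} proved compactness of the regions away from the boundary. Perales \cite{Per} then obtained, for $\ric\ge0$, a GH limit $X$, a limit $X_\bdry\subset X$ of the boundaries, and a SWIF limit $Y$. Her main theorem \cite[Theorem 1.2]{Per} states that $X\setminus X_\bdry\subset Y\subset X$. So $X$ is rectifiable if one \emph{assumes} that $X_\bdry\subset Y$. With a lower bound on the boundary injectivity radii she proved that $Y$ is dense in $X$ \cite[Theorem 1.3]{Per}, which does not bound the dimension of $X$. Xu \cite{Xu} later extended her GH compactness results to arbitrary lower Ricci bounds and collapsing sequences. We are not aware of any earlier result showing that $\Hm^n(X_\bdry)=0$ in this setting. Here we prove this with the optimal dimension bound, and we show that $X_\bdry\subset Y$ can nevertheless fail.

We first fix notation. Manifolds $M$ are smooth, compact and connected, of dimension $n\ge2$, with nonempty boundary and length metric $d$. We write
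\[
t=d(\,\cdot\,,\bdry M),\qquad M^\delta=\{t>\delta\},
\]
and $d_{M^\delta}$ is the length metric of the inner region $M^\delta$. The current of integration over an oriented manifold $M_j$ is $T_j$. On a limit space we write $t=d(\,\cdot\,,X_\bdry)$. A point $x\in X_\bdry$ is \emph{$\eps$-accessible} if for some $\iota>0$ there is a $1$-Lipschitz curve $c:[0,\iota]\to X$ with $c(0)=x$ and
\begin{equation}\label{eq-cone}
t(c(s))\ge(1-\eps)s\quad\text{for all }s.
\end{equation}
The set of these points is denoted by $\mathcal A_\eps$. Thus $\mathcal A_0$ consists of the points touched by a ball contained in $X\setminus X_\bdry$. We will find constants $C_n>0$ and $\eps_n\in(0,10^{-4}]$ such that
\[
\eta(0)=0,\qquad \eta(\eps)=\frac{C_n}{\log(1/\eps)}\le\frac12\quad(0<\eps\le\eps_n)
\]
has the properties stated in the next two theorems.

\begin{thm}\label{thm-main}
Let $\delta_i$ decrease strictly to $0$ and let $K_i,D_i,v,V,A>0$. Suppose that the oriented manifolds $M_j$ satisfy, for all $i$ and $j$,
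\begin{gather}
\ric\ge-K_i\ \text{ on }M_j^{\delta_i},\qquad
\diam\big(M_j^{\delta_i},d_{M_j^{\delta_{i+1}}}\big)\le D_i,\label{eq-inner}\\
\vol(M_j^{\delta_1})\ge v,\qquad\vol(M_j)\le V,\qquad\vol(\bdry M_j)\le A,\label{eq-vol}
\end{gather}
and that $(\bdry M_j,d)$ GH converges to a compact space $X_\bdry$. Then along a subsequence
\begin{equation}\label{eq-limits}
(M_j,d)\GHto(X,d),\qquad (M_j,d,T_j)\Fto(Y,d,T)\ne\mathbf 0,
\end{equation}
where $Y,X_\bdry\subset X$, and the following hold.
\begin{enumerate}
\item[(a)] $X\setminus X_\bdry\subset Y$. On $X\setminus X_\bdry$ the current $T$ has weight one and $\|T\|=\Hm^n$.
\item[(b)] Suppose that for some $\kappa>0$ and $0\le\eps\le\eps_n$ every $M_j$ satisfies
\begin{equation}\label{eq-ric}
\ric\ge-\kappa-\eps\,t^{-2}.
\end{equation}
Then $\mathcal A_\eps$ has $\sigma$-finite $\Hm^{n-1+\eta(\eps)}$ measure.
\item[(c)] If, in addition to \eqref{eq-ric}, $\Hm^n$ almost every point of $X_\bdry$ lies in $Y\cup\mathcal A_\eps$, then $\Hm^n(X\setminus Y)=0$ and $X$ is countably $\Hm^n$ rectifiable.
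\end{enumerate}
\end{thm}

The hypotheses of \cite[Theorem 1.2]{Per} imply \eqref{eq-inner}, \eqref{eq-vol} and \eqref{eq-ric}, by Bishop--Gromov and after discarding finitely many $\delta_i$. Part (a) is a local version of the theorem of Matveev--Portegies, and the new content lies in (b). Example \ref{ex-tubes} shows that the assumption on $X_\bdry$ in (c) cannot be dropped, even for domains in $\R^n$.

Next we give a condition on the manifolds which makes all of $X_\bdry$ accessible. We say that $M$ has an \emph{$(\eps,\iota)$-collar} if for every $z$ with $t(z)\le\iota$ there is a $1$-Lipschitz curve $c:[t(z),\iota]\to M$ which starts at $z$ and satisfies \eqref{eq-cone}. For $\eps=0$ this says that the inward normal geodesics realize the distance to $\bdry M$ up to time $\iota$. In other words, the boundary injectivity radius satisfies $i_\bdry(M)\ge\iota$.

\begin{thm}\label{thm-collar}
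Let $0\le\eps\le\eps_n$, $\kappa,\iota,D,v>0$ and $0<\delta<(1-\eps)\iota$. Suppose that the oriented manifolds $M_j$ have $(\eps,\iota)$-collars and satisfy \eqref{eq-ric} and
\[
\diam(M_j^\delta,d_{M_j^\delta})\le D,\qquad\vol(M_j)\ge v.
\]
If $\eps>0$, suppose also that $\sup_j\vol(\bdry M_j)<\infty$. Then along a subsequence \eqref{eq-limits} holds, $\bdry M_j\GHto X_\bdry\subset X$, and:
\begin{enumerate}
\item[(a)] There is $C$ such that $X_\bdry$ is covered by at most $Cr^{-(n-1+\eta(\eps))}$ balls of radius $r$, for all $r\in(0,1]$. In particular $\Hm^{n-1}(X_\bdry)<\infty$ when $\eps=0$.
\item[(b)] $X=\bar Y$, $X\setminus Y\subset X_\bdry$, and $X$ is countably $\Hm^n$ rectifiable.
\item[(c)] $T$ has weight one, $\|T\|=\Hm^n$ on all of $X$, and
\[
\lim_{j\to\infty}\vol(M_j)=\Hm^n(X)=\mass(T).
\]
\end{enumerate}
\end{thm}

Taking $\eps=0$, we see that the limit in \cite[Theorem 1.3]{Per} is itself rectifiable. Moreover, that theorem needs neither the sign of the curvature nor the upper bounds on volume and boundary area. The exponent $n-1$ is attained by a Euclidean ball. In Example \ref{ex-snowflake} rectifiability fails when the coefficient of $t^{-2}$ in \eqref{eq-ric} is large.

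It remains to ask whether $X\setminus Y$ is empty. Let $H$ be the mean curvature of the boundary, with the sign that is positive for Euclidean balls.

\begin{thm}\label{thm-equal}
Consider sequences as in Theorem \ref{thm-collar} with $\eps=0$.
\begin{enumerate}
\item[(a)] If $H\ge-H_0$ on every $\bdry M_j$, then $X=Y$.
\item[(b)] For each $n\ge5$ there is such a sequence with $\ric\ge0$ and $X\ne Y$. It satisfies all the hypotheses of \cite[Theorem 1.3]{Per}.
\end{enumerate}
\end{thm}

The usual proof that a distance sphere has codimension one divides the volume of a thin shell by a lower bound $cr^n$ for the volumes of $r$-balls. The sequence in (b) shows that no such lower bound holds near the boundary. Our main tool is that the conclusion holds regardless. Write $d_Q=d(\,\cdot\,,Q)$, and call a set \emph{$r$-separated} if its points are at mutual distances at least $r$.

\begin{thm}\label{thm-shell}
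Let $0<r\le R$ and let $Q\subset M$ be compact and nonempty with $\diam(Q)\le R/20$. Suppose that $U=\{d_Q<R+r\}$ is disjoint from $\bdry M$ and that $\ric\ge-(n-1)R^{-2}$ on $U$. Then an $r$-separated subset of the shell $\{R-r\le d_Q\le R\}$ has at most $C(n)(R/r)^{n-1}$ points.
\end{thm}

The curvature is controlled only up to distance $r$ beyond the shell, so volume comparison centered in the shell is available only at scale $r$. Instead we apply the maximum principle to a sum of exponentials of distance functions.

The paper is organized as follows. Sections \ref{sec-GH} and \ref{sec-IF} review the results that we use. In Section \ref{sec-cover} we prove Theorem \ref{thm-shell} and iterate it across scales. In Section \ref{sec-conv} we prove Theorems \ref{thm-main} and \ref{thm-collar}, each followed by an example about its hypotheses. Theorem \ref{thm-equal} is proven in Section \ref{sec-equal}.

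\section{A Review of Comparison Geometry and GH Limits}\label{sec-GH}

In this section we collect the local consequences of a lower Ricci bound. We call $z\in M$ \emph{$r$-good} if $t(z)\ge r$ and $\ric\ge-(n-1)r^{-2}$ on $B(z,r)$. The Bishop--Gromov inequality holds for the balls of radius at most $r$ about such a point.

\subsection{Chains of Balls}

Arguments like the following appear in \cite{PS} and \cite{Xu}.

\begin{lem}\label{lem-chain}
There is $C_1=C_1(n)\ge2$ with the following property. Suppose that each point of $S\subset M$ is joined to $y$ by a path of length at most $Lr$ consisting of $r$-good points. Then:
\begin{enumerate}
\item[(i)] $S$ is covered by at most $C_1^{L+1}$ balls of radius $r/20$ with $r$-good centers.
\item[(ii)] For $z\in S$, the volumes of $B(z,r/2)$ and $B(y,r/2)$ differ by a factor of at most $C_1^{L+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a maximal $r/20$-separated set of $r$-good points, and join two of them by an edge if their distance is less than $r/5$. For the neighbors $z'$ of a vertex $z$, the balls $B(z',r/40)$ are disjoint and
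\[
B(z',r/40)\subset B(z,r/4)\subset B(z',r/2).
\]
By Bishop--Gromov at the points $z'$, the vertex $z$ has at most $C(n)$ neighbors. Cut a path as in the statement into at most $20L+1$ arcs of length at most $r/20$. Vertices nearest to consecutive division points are equal or adjacent. So every point of $S$ is within $r/20$ of a vertex that is at most $20L+1$ edges from a fixed one, which gives (i). For (ii), consecutive division points $z,z'$ satisfy $\vol B(z',r/2)\le\vol B(z,r)\le C(n)\vol B(z,r/2)$.
\end{proof}

\subsection{Support Functions and the Mean Value Inequality}

An \emph{upper support} for $f$ at $y$ is a smooth function $\tilde f\ge f$ near $y$ with $\tilde f(y)=f(y)$. Lower supports are defined likewise. We use Calabi's device \cite{Calabi}. Suppose that a geodesic from $y$, inside a ball about $y$ that misses $\bdry M$ and has $\ric\ge-(n-1)$, passes through $z$ at time $\ell>0$ and minimizes beyond $z$. Then $d(z,\cdot)$ is smooth near $y$, has unit gradient, and
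\begin{equation}\label{eq-laplace}
\Delta d(z,\cdot)(y)\le(n-1)\coth\ell\le(n-1)(\ell^{-1}+1).
\end{equation}
Recall also that Laplacian bounds in the sense of supports hold in the sense of distributions.

\begin{lem}\label{lem-mean}
Suppose that $B(p,10\rho)$, $\rho\le1$, misses $\bdry M$ and has $\ric\ge-(n-1)$. If $u\ge0$ is locally Lipschitz and $\Delta u\ge-\rho^{-2}u$ on this ball, then
\[
u(p)^2\vol B(p,\rho)\le C(n)\int_{B(p,\rho)}u^2 .
\]
\end{lem}

\begin{proof}
For subharmonic $u$ this is the local mean value inequality of Li--Schoen \cite{LS}. In general, apply their inequality to the subharmonic function $u(y)e^{s/\rho}$ on $M\times\R$. The ball of radius $\rho$ about $(p,0)$ lies between $B(p,\rho/2)\times(-\rho/2,\rho/2)$ and $B(p,\rho)\times(-\rho,\rho)$, and these have comparable volumes.
\end{proof}

\subsection{Results of Cheeger and Colding}

A point of a limit space is \emph{regular} if all its tangent cones are $\R^n$. The following results are local, since their proofs take place inside the given ball. Part (i) is from \cite{Colding,CC1} and is used in this form in \cite{Per}. Part (ii) is from \cite{CC0}, with the sharp gradient bound of \cite{CN}.

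\begin{thm}\label{thm-CC}
Let $M_j\GHto X$ and $x_j\to x$. Suppose that each $x_j$ is $\rho$-good and that $\inf_j\vol B(x_j,\rho)>0$.
\begin{enumerate}
\item[(i)] On a neighborhood of $x$ the volume measures converge weakly to $\Hm^n$, and $\Hm^n$ almost every point is regular.
\item[(ii)] Let $x$ be regular and $\zeta>0$. For all small $r$ and all $j\ge j(r)$ there are harmonic functions $u_1,\dots,u_n$ on $B=B(x_j,3r)$ with $|\nabla u_a|\le1+\zeta$ and
\[
\int_B\big(|\langle\nabla u_a,\nabla u_b\rangle-\delta_{ab}|+r|\hess u_a|\big)\le\zeta\vol(B).
\]
\end{enumerate}
\end{thm}

\section{A Review of Currents and SWIF Limits}\label{sec-IF}

We use the metric currents of Ambrosio--Kirchheim \cite{AK}. The mass measure $\|T\|$ of an $n$-current is the least measure such that
\begin{equation}\label{eq-mass}
|T(f,\pi_1,\dots,\pi_n)|\le\prod_a\Lip(\pi_a)\int|f|\,d\|T\|,
\end{equation}
and $\mass(T)$ is its total mass. Let $T$ be integral. The set
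\[
\set(T)=\big\{x:\liminf_{r\to0}r^{-n}\|T\|(B(x,r))>0\big\}
\]
is countably $\Hm^n$ rectifiable and carries $\|T\|$ \cite[Theorem 4.6]{AK}. On it, the density of $\|T\|$ with respect to $\Hm^n$ is the integer weight of $T$ times an area factor. This factor is $1$ where the approximate tangent norm is Euclidean \cite[Theorem 9.5]{AK}. For $1$-Lipschitz functions $\pi_a,\pi_a'$ we have \cite[Proposition 5.1]{AK}
\begin{equation}\label{eq-cont}
|T(f,\pi)-T(f,\pi')|\le\big(\sup|f|\,\mass(\bdry T)+\Lip(f)\mass(T)\big)\sum_a\sup|\pi_a-\pi'_a|.
\end{equation}

\begin{thm}[Sormani--Wenger {\cite[Theorem 3.20 and its proof]{SW2}}]\label{thm-SW}
Let $M_j$ be a GH precompact sequence of oriented manifolds with bounded volumes and boundary areas. Then a subsequence embeds, preserving distances, in a compact space $Z$ in which $M_j$ Hausdorff converges to a set $X$ and $T_j$ converges weakly to an integral current $T$ supported in $X$. The SWIF limit of this subsequence is $(Y,d,T)$ with $Y=\set(T)$.
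\end{thm}

When we apply this theorem we pass to a further subsequence so that $\bdry M_j$ Hausdorff converges to $X_\bdry\subset X$ and the volume measures converge weakly to a measure $\mu$ on $X$. Then $t(x_j)\to t(x)$ whenever $x_j\to x$. Passing to the limit in \eqref{eq-mass} gives
\begin{equation}\label{eq-upper}
\|T\|\le\mu.
\end{equation}

\section{Covering Estimates near the Boundary}\label{sec-cover}

Nothing in this section requires an orientation or a lower volume bound.

\subsection{Packing a Shell: Theorem \ref{thm-shell}}

Two classical ideas enter the proof. Functions of the distance are used as subsolutions, as in the heat kernel comparison of Cheeger--Yau \cite{CY}. A mean value inequality shows that an excess function is small near a geodesic, as in Colding--Naber \cite{CoN}.

\begin{proof}[Proof of Theorem \ref{thm-shell}]
Rescale so that $R=1$, and put $m=n-1$. The constants $c,C>0$ depend only on $n$. Let $x_1,\dots,x_N$ be $r$-separated points of the shell. Every point of the compact set $\Omega=\{d_Q\le1\}$ is $r$-good. Fix $q_0\in Q$. By passing through a nearest point of $Q$, we can join any $z\in\Omega$ to $q_0$ by a path of
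\begin{equation}\label{eq-path}
\text{length at most $2$, along which }d_Q\le\max\{d_Q(z),1/20\}.
\end{equation}
So $N\le C_1^{2/r+1}$ by Lemma \ref{lem-chain}, and we may assume that $r$ is smaller than any given dimensional constant.

Let $d_i(y)$ be the length of a shortest path \emph{in $\Omega$} from $x_i$ to $y$. Set
\[
b=1-2r-d_Q,\qquad\lambda=\frac{\log(2C_1)}{r},\qquad F=\sum_{i=1}^Ne^{-\lambda d_i}.
\]
Since $-2r\le b(x_i)\le-r$, we have $d_i\ge b+r$. The functions $d_i$ are locally Lipschitz on $\{b>0\}$. For $y\in\Omega$, Lemma \ref{lem-chain} shows that at most $C_1^{k+2}$ indices have $d_i(y)\le(k+1)r$. Hence
\begin{equation}\label{eq-Fcrude}
F\le\sum_{k\ge0}C_1^{k+2}(2C_1)^{-k}=2C_1^2\quad\text{on }\Omega.
\end{equation}

\claim{1}{At a point $y$ with $0<b(y)\le1/2$, there are upper supports $\tilde d_i$ for $d_i$ and a lower support $\tilde b$ for $b$, all with unit gradient, such that $\Delta\tilde d_i(y)\le m(b(y)^{-1}+1)$ and $\Delta\tilde b(y)\ge-4m$.}
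Put $\ell=b(y)$. Let $\gamma$ be a unit speed shortest path in $\Omega$ from $y$ to $x_i$. Its length is at least $\ell+r$. The closed ball of radius $\ell+2r$ about $y$ lies in $\Omega$, so $\gamma|_{[0,\ell+r]}$ is a minimizing geodesic of $M$. Let $z=\gamma(\ell)$. Shortest paths of $M$ from $z$ to points near $y$ lie in the same ball. Therefore $\tilde d_i=d_i(z)+d(z,\cdot)$ is an upper support for $d_i$ at $y$, and \eqref{eq-laplace} gives the first bound. It does not matter whether the rest of $\gamma$ runs along $\bdry\Omega$.

Since $d_Q(y)\ge\frac12-2r>\frac13$, we can take the point $z'$ at distance $\frac13$ from $y$ on a shortest path to $Q$. Then $\tilde b=b(z')-d(z',\cdot)$ is a lower support for $b$. It is smooth near $y$, because the path minimizes beyond $z'$ and $B(z',\frac13+r)\subset\Omega$. Laplacian comparison in this ball gives $\Delta\tilde b(y)\ge-m\coth\frac13\ge-4m$.

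\claim{2}{On $W=\{1/10\le b\le2/5\}$ we have $e^{\lambda b}F\le C\lambda^{m/2}+Ne^{-\lambda/10}$.}
Let $s_0=5m/\lambda$. We may assume that $s_0<1/10$. For $s\in[s_0,1/2]$ define
\begin{gather*}
\psi(s)=\frac m2\log(\lambda s)+3ms-\frac{5m^2}{\lambda s},\qquad f(s)=e^{-\lambda s+\psi(s)},\\
P(s)=\lambda^2-m\lambda(s^{-1}+1).
\end{gather*}
Then $P\ge\lambda^2(1-\frac15-\frac1{50})>0$ and $f(s_0)\ge e^{-6m}$. Also $\psi''<0$ and
\[
0<\psi'=\frac m{2s}+3m+\frac{5m^2}{\lambda s^2}\le\frac{3m}s<\lambda .
\]
So $-\lambda f\le f'<0$, and
\begin{equation}\label{eq-super}
\begin{aligned}
\frac{f''+4m|f'|}{f}&\le\lambda^2-2\lambda\psi'+(\psi')^2+4m\lambda\\
&\le\lambda^2-\frac{m\lambda}s-2m\lambda-\frac{m^2}{s^2}\le P.
\end{aligned}
\end{equation}
With $C_2=2C_1^2e^{6m}$, we show that
\begin{equation}\label{eq-compare}
F\le C_2f(b)+Ne^{-\lambda/2}\quad\text{on }\{s_0\le b\le1/2\}.
\end{equation}
This holds where $b=s_0$ by \eqref{eq-Fcrude}, and where $b=1/2$ because $d_i\ge b$. If it fails, then $F-C_2f(b)$ has a positive maximum at a point $y$ with $s_0<b(y)<1/2$. As $f$ is decreasing, $\sum_ie^{-\lambda\tilde d_i}-C_2f(\tilde b)$ is a lower support for this function at $y$. So it also has a local maximum there. By Claim 1 and \eqref{eq-super}, at $y$ we get
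\[
0\ge\Delta\Big(\sum_ie^{-\lambda\tilde d_i}-C_2f(\tilde b)\Big)\ge P(b)\big(F-C_2f(b)\big)>0,
\]
a contradiction. Multiplying \eqref{eq-compare} by $e^{\lambda b}$ proves the claim.

\claim{3}{For each $i$ we have $\int_We^{-\lambda(d_i-b)}\ge c\lambda^{-m/2}V_0$, where $V_0=\vol B(q_0,1)$.}
Let $u=e^{-\lambda(d_i-b)/2}$ and $\rho=(8m\lambda)^{-1/2}$. We may assume that $\rho\le1/100$. By Claim 1, $\Delta(d_i-b)\le15m$ on $W$ in the sense of supports. Hence $\Delta u\ge-\rho^{-2}u$ there.

Let $p$ be a point with $1/5\le b(p)\le3/10$ on a fixed shortest path from $x_i$ to $Q$. This path lies in $\Omega$, so $d_i(p)-b(p)=-b(x_i)\le2r$ and $u(p)^2\ge(2C_1)^{-2}$. The path \eqref{eq-path} from $p$ to $q_0$ consists of $1/5$-good points, and $q_0$ is $1$-good. Lemma \ref{lem-chain}(ii) and Bishop--Gromov give $\vol B(p,\rho)\ge c\rho^nV_0$. Since $B(p,10\rho)\subset W$, Lemma \ref{lem-mean} yields
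\[
\int_{B(p,\rho)}u^2\ge c\rho^nV_0 .
\]
There are at least $1/(20\rho)$ such points $p$ whose $\rho$-balls are disjoint. Adding up proves the claim.

\medskip
Finally, $W\subset B(q_0,1)$, so $\vol(W)\le V_0$. Integrating Claim 2 over $W$ and using Claim 3, we obtain
\[
cN\lambda^{-m/2}\le C\lambda^{m/2}+Ne^{-\lambda/10}.
\]
For small $r$ the last term is at most half of the left side. Thus $N\le C\lambda^m$, which is the desired bound.
\end{proof}

\subsection{Covering the Accessible Points}\label{sbs-access}

Let $M_j$ satisfy \eqref{eq-ric} with $0\le\eps\le10^{-4}$. Suppose that $M_j\to X$ and $\bdry M_j\to X_\bdry$ in the Hausdorff sense in a compact space. The constant sequence is allowed, so $X$ may be a manifold. Fix $\iota>0$ with $\kappa\iota^2\le1/2$.

For $0\le s\le\iota$, let $E(s)$ be the set of $z\in X$ with $t(z)\le s$ for which there is a $1$-Lipschitz curve $c:[s,\iota]\to X$ that starts at $z$ and satisfies \eqref{eq-cone}. Such a curve has $c(\sigma)\in E(\sigma)$ for all $\sigma\in[s,\iota]$. For $s>0$, let $\nu(s)<\infty$ be the largest cardinality of an $s/100$-separated subset of $E(s)$.

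\begin{prop}\label{prop-access}
There is $C_*=C_*(n)\ge2$ such that, if $\eta$ is defined with $C_n=4\log C_*$, then
\[
\nu(s)\le C_*\,(\iota/s)^{n-1+\eta(\eps)}\,\nu(\iota)\qquad\text{for }0<s\le\iota/2.
\]
\end{prop}

This fixes $C_n$, and we choose $\eps_n\le10^{-4}$ so that $\eta(\eps_n)\le1/2$. The exponent has the same form as in the dimension estimates of Mattila \cite{Mattila} and Salli \cite{Salli} for strongly porous subsets of $\R^n$.

\begin{proof}
We first show that
\begin{equation}\label{eq-step}
\nu(s)\le C_*(\sigma/s)^{n-1}\nu(\sigma)\quad\text{if }\ 0<2s\le\sigma\le\iota\ \text{ and }\ 10\sqrt\eps\,\sigma\le s.
\end{equation}
These conditions imply $\eps\sigma\le s/200$. Let $x_i\in E(s)$ be $s/100$-separated, with curves $c_i$, and put $q_i=c_i(\sigma)$. The set $E(\sigma)$ is covered by $\nu(\sigma)$ balls of radius $\sigma/100$. So it is enough to bound the number of indices for which $q_i$ lies in one of these balls. Keep only those indices and let $Q=\{q_i\}$. Then $\diam(Q)\le\sigma/50$ and $t\ge\sigma-s/200$ on $Q$. Since $t(x_i)\le s$,
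\[
\sigma-s-s/200\le d_Q(x_i)\le\sigma-s.
\]

For large $j$, replace these finitely many points by points of $M_j$, changing their distances and the values of $t$ by less than $s/1000$. Put
\[
R=\sigma-s+s/1000\in[\sigma/2,\sigma],\qquad r=s/125 .
\]
In $M_j$ the points $x_i$ are $r$-separated, $R-r\le d_Q(x_i)\le R$, and $\diam(Q)\le R/20$. On $\{d_Q<R+r\}$ we have $t\ge s/2$, and therefore
\[
\ric\ge-\kappa-4\eps s^{-2}\ge-\big(\tfrac12+\tfrac1{25}\big)\sigma^{-2}\ge-R^{-2}.
\]
Theorem \ref{thm-shell} now gives \eqref{eq-step}.

If $\eps=0$, take $\sigma=\iota$. If $\eps>0$, let $a=\eps^{1/4}$, so that $10\sqrt\eps\le a\le1/10$, and let $k=\lceil\log(\iota/s)/\log(1/a)\rceil$. The ratio $(s/\iota)^{1/k}$ is at least $a$. It is at most $1/2$ if $k=1$, and at most $\sqrt a<1/2$ if $k\ge2$. Applying \eqref{eq-step} $k$ times with this ratio gives $\nu(s)\le C_*^k(\iota/s)^{n-1}\nu(\iota)$. To finish, note that $C_*^k\le C_*(\iota/s)^{\eta(\eps)}$.
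\end{proof}

\section{Limits of Riemannian Manifolds with Boundary}\label{sec-conv}

\subsection{GH=SWIF Almost Everywhere: Theorem \ref{thm-main}}

We begin with estimates for the inner regions.

\begin{lem}\label{lem-inner}
Assume \eqref{eq-inner} and fix $i$. The volume of $M_j^{\delta_i}$, and the number of balls of any fixed radius needed to cover it, are bounded independently of $j$. If also $\vol(M_j^{\delta_1})\ge v$, then there are $r_i,c_i>0$ such that every $z\in M_j^{\delta_i}$ is $r_i$-good and
\begin{equation}\label{eq-ahlfors}
c_ir^n\le\vol B(z,r)\le C(n)r^n\qquad\text{for }r\le r_i.
\end{equation}
\end{lem}

\begin{proof}
Let $r_i=\min\{\delta_{i+1}-\delta_{i+2},K_{i+2}^{-1/2}\}$. The points of $M_j^{\delta_{i+1}}$ are $r$-good for all $r\le r_i$. So Lemma \ref{lem-chain} applies to $S=M_j^{\delta_i}$, with any $y\in S$ and $L=(D_i+1)/r$. Part (i) and Bishop's inequality give all the upper bounds. If $\vol(M_j^{\delta_i})\ge v$, part (i) also provides $y\in M_j^{\delta_i}$ with $\vol B(y,r_i/2)$ bounded below independently of $j$. Part (ii) and Bishop--Gromov then give the lower bound.
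\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The complement of $M_j^{\delta_i}$ lies within distance $\delta_i$ of $\bdry M_j$, and the boundaries converge. So by Lemma \ref{lem-inner} the $M_j$ are uniformly totally bounded. Being connected, they have bounded diameters, and the sequence is GH precompact \cite{Gromov}. Pass to a subsequence and take $Z,X,X_\bdry,T,Y,\mu$ as in Section \ref{sec-IF}. The set $X\setminus X_\bdry$ is nonempty because $M_j^{\delta_1}\neq\emptyset$.

If $x_j\to x\in X\setminus X_\bdry$, then $x_j\in M_j^{\delta_i}$ for some $i$ and all large $j$. By Lemma \ref{lem-inner} and Theorem \ref{thm-CC}(i), on $X\setminus X_\bdry$ we have $\mu=\Hm^n$ and almost every point is regular. Moreover $\mu(B(x,r))$ is comparable to $r^n$ for small $r$, locally uniformly in $x$.

\claim{1}{If $x\in X\setminus X_\bdry$ is regular, then $\|T\|(B(x,r))/\mu(B(x,r))\to1$ as $r\to0$.}
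We use harmonic coordinates, as in Honda's treatment of orientations \cite{Honda}. Fix $\zeta\in(0,1)$ and a small $r$. Let $u^j=(u^j_1,\dots,u^j_n)$ be given by Theorem \ref{thm-CC}(ii), with $u^j(x_j)=0$. Write $du_1^j\wedge\dots\wedge du_n^j=J_j\,d\mathrm{vol}$. Since $J_j^2=\det\langle\nabla u^j_a,\nabla u^j_b\rangle$, the averages of $\big||J_j|-1\big|$ and of $r|\nabla J_j|$ over $B(x_j,3r)$ are at most $C(n)\zeta$. By the local Poincar\'e inequality \cite{Buser}, $J_j$ is $C(n)\zeta$-close in the mean on $B(x_j,r)$ to a constant, which must be $C(n)\zeta$-close to $\pm1$. After changing the sign of $u_1^j$ if necessary,
\[
\int_{B(x_j,r)}|J_j-1|\le C(n)\zeta r^n.
\]

Each $u_a^j$ is $(1+\zeta)$-Lipschitz on $B(x_j,r)$. Extend it from that ball to $Z$ with the same constant. Along a subsequence $u^j\to u$ uniformly. Let $\varphi:Z\to[0,1]$ be Lipschitz with compact support in the open ball of radius $r$ about $x$. By \eqref{eq-cont} and \eqref{eq-vol}, $T_j(\varphi,u^j)-T_j(\varphi,u)\to0$. Hence
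\[
(1+\zeta)^n\|T\|(B(x,r))\ge T(\varphi,u)=\lim_j\int_{M_j}\varphi J_j\ge\int\varphi\,d\mu-C(n)\zeta r^n .
\]
Let $\varphi$ increase to the indicator function of the ball, and divide by $\mu(B(x,r))\ge c(x)r^n$. Letting $r\to0$ and then $\zeta\to0$, and using \eqref{eq-upper}, we get the claim.

\medskip
By \eqref{eq-upper} and Lebesgue differentiation for the locally doubling measure $\mu$, Claim 1 gives $\|T\|=\mu=\Hm^n$ on $X\setminus X_\bdry$. So every point of this set has positive lower density and belongs to $Y$. By Kirchheim's theorem \cite{Kirchheim}, at almost every such point the approximate tangent normed space embeds isometrically in the tangent cone $\R^n$. The area factor is therefore $1$, and so is the weight. This proves (a).

\claim{2}{Under \eqref{eq-ric}, $\mathcal A_\eps$ is a countable union of sets of finite $\Hm^{n-1+\eta(\eps)}$ measure.}
The set $\mathcal A_\eps$ is the union of the sets $E(0)$ of Subsection \ref{sbs-access} taken with $\iota=1/k$, for large integers $k$. Each point of $E(0)$ is within distance $s$ of $E(s)$. So $E(0)$ is covered by $\nu(s)$ balls of radius $2s$. Now apply Proposition \ref{prop-access} and let $s\to0$.

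\medskip
This proves (b), and in particular $\Hm^n(\mathcal A_\eps)=0$. Under the assumption of (c), part (a) then gives $\Hm^n(X\setminus Y)=0$. Since $Y$ is countably $\Hm^n$ rectifiable, so is $X$.
\end{proof}

The inaccessible part of $X_\bdry$ can be very large, as the next example shows.

\begin{ex}\label{ex-tubes}
Let $n\ge3$, and let $\Gamma_j$ be finite connected metric graphs that GH converge to the cube $[0,1]^{n+1}$ \cite[Section 7.5]{BBI}. Draw $\Gamma_j$ in $\R^n$ with polygonal edges of the prescribed lengths, so that it meets the closed unit ball $\bar B$ in one point. Put $\delta_1=1/4$. Given $\delta_1,\dots,\delta_j$, let $M_j$ be a smooth regular neighborhood of $\bar B\cup\Gamma_j$. We take it so thin that its length metric is $1/j$-close to that of $\bar B\cup\Gamma_j$, its volume and boundary area are within $1$ of those of $\bar B$, and $M_j^{\delta_i}\subset B(0,1-\delta_i/2)$ for $i\le j$. Then choose $\delta_{j+1}\le\delta_j/2$ smaller than $i_\bdry(M_1),\dots,i_\bdry(M_j)$.

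For $j\ge i$ we have $M_j^{\delta_i}\subset B(0,1-\delta_i/2)\subset M_j^{\delta_{i+1}}$. For the finitely many $j<i$, the region $M_j^{\delta_i}$ has finite intrinsic diameter. So a subsequence of these flat manifolds satisfies the hypotheses of Theorem \ref{thm-main}(b). Its GH limit contains $[0,1]^{n+1}$ and is not countably $\Hm^n$ rectifiable.
\end{ex}

\subsection{Uniform Collars: Theorem \ref{thm-collar}}

Suppose that $i_\bdry(M)\ge\iota$ and $\ric\ge-\kappa$. Let $\gamma_p$ be the inward normal geodesic from $p\in\bdry M$. The map $(p,s)\mapsto\gamma_p(s)$ identifies $\{t<\iota\}$ with $(\bdry M\times[0,\iota),\,g_s+ds^2)$. Along $\gamma_p$, the function $h=\Delta t$ satisfies the Riccati inequality
\begin{equation}\label{eq-riccati}
h'+|\hess t|^2\le\kappa.
\end{equation}
Since $|\hess t|^2\ge h^2/(n-1)$ and $h$ stays finite on $[0,\iota)$, it follows that
\begin{equation}\label{eq-hlower}
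h\ge-C(n,\kappa,\iota)\quad\text{on }[0,3\iota/4].
\end{equation}
As $h$ is the logarithmic derivative of the area element of $g_s$, integration gives
\begin{equation}\label{eq-area}
\vol(\bdry M)\le C(n,\kappa,\iota)\vol(M).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-collar}]
Write $\eta=\eta(\eps)$. The constants $C$ do not depend on $j$ or $s$. Let $\delta_i=2^{-i}\delta$. If $z\in M_j^{\delta_i}\setminus M_j^\delta$, its collar curve has length at most $\iota$, stays in $M_j^{\delta_{i+1}}$ and ends in $M_j^\delta$. So \eqref{eq-inner} holds with $D_i=D+2\iota$ and $K_i=\kappa+\eps\delta_i^{-2}$. In the same way $\diam(M_j)\le D+2\iota$.

Apply Proposition \ref{prop-access} to $X=M_j$, with $\iota'=\min\{\iota,(2\kappa)^{-1/2}\}$ in place of $\iota$. The set $E(\iota')$ lies in a fixed inner region, so $\nu(\iota')\le C$ by Lemma \ref{lem-inner}. Hence $\nu(s)\le Cs^{-(n-1+\eta)}$ for $s\le\iota'/2$. A point $z$ with $t(z)\le s$ is within distance $s-t(z)$ of $E(s)$, by its collar curve. Therefore
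\begin{equation}\label{eq-cover}
\{t\le s\}\text{ is covered by at most }Cs^{-(n-1+\eta)}\text{ balls of radius }2s.
\end{equation}

For the same reason, $\{s/2\le t\le s\}$ is covered by $\nu(s)$ balls of radius $3s/4$ centered in $E(s)$. On these balls $t\ge s/5$, so $\ric\ge-\kappa-25\eps s^{-2}\ge-s^{-2}$. Each of them thus has volume at most $C(n)s^n$. Summing over the scales $2^{-k}s$, we obtain
\begin{equation}\label{eq-thin}
\vol(\{t\le s\})\le Cs^{1-\eta}\qquad\text{for }s\le\iota'/2 .
\end{equation}

By \eqref{eq-thin} and Lemma \ref{lem-inner} the volumes are bounded. The boundary areas are bounded by hypothesis if $\eps>0$, and by \eqref{eq-area} if $\eps=0$. After discarding finitely many $\delta_i$, \eqref{eq-thin} gives $\vol(M_j^{\delta_1})\ge v/2$. By \eqref{eq-cover} a subsequence of the boundaries GH converges. So Theorem \ref{thm-main} applies.

Estimate \eqref{eq-cover} passes to the limit and gives (a). In particular $\Hm^n(X_\bdry)=0$. By Arzel\`a--Ascoli, the collar curves show that every point of $X_\bdry$ is $\eps$-accessible. Hence $X\setminus X_\bdry$ is dense in $X$, and (b) follows from Theorem \ref{thm-main}. Finally, \eqref{eq-thin} implies $\mu(X_\bdry)=0$, so $\|T\|(X_\bdry)=0$ by \eqref{eq-upper}. We already know that $\|T\|=\mu=\Hm^n$ off $X_\bdry$. Thus these measures agree on $X$, and $\vol(M_j)\to\mu(X)$ gives (c).
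\end{proof}

\begin{rmrk}
The proof of \eqref{eq-cover} did not use the orientation, the lower volume bound or the area bound. So (a) also holds for collapsing and nonorientable sequences.
\end{rmrk}

The next example shows that the coefficient of $t^{-2}$ in \eqref{eq-ric} must be restricted. Its boundary is a snowflake, like that of the half-planes of Pan--Wei \cite{PW}.

\begin{ex}\label{ex-snowflake}
Let $\alpha>2$, and for $j\ge4$ let
\[
M_j=[1/j,1]\times(\R/\Z)^2,\qquad g=ds^2+s^{-2\alpha}dx^2+s^{2\alpha}dy^2 .
\]
The Ricci eigenvalues are $-2\alpha^2s^{-2}$ and $\pm\alpha s^{-2}$, so $\ric\ge-2\alpha^2t^{-2}$. The level tori have area $1$ and $i_\bdry(M_j)\ge3/8$. The inner regions have uniformly bounded diameters. By Lemma \ref{lem-inner} and the collars, a subsequence GH converges.

If two points of $\{s=1/j\}$ are at distance $\ell$, their $x$-coordinates differ by at most $\ell(\ell+1/j)^\alpha$. In the limit we get a map $x$ from a subset of $X_\bdry$ onto $\R/\Z$ with $|x(p)-x(p')|\le d(p,p')^{1+\alpha}$. So $X_\bdry$ has Hausdorff dimension at least $1+\alpha>3$, and $X$ is not countably $\Hm^3$ rectifiable.
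\end{ex}

\section{Equality of the GH and SWIF Limits}\label{sec-equal}

\subsection{GH=SWIF with a Mean Curvature Bound: Theorem \ref{thm-equal}(a)}

\begin{proof}[Proof of Theorem \ref{thm-equal}(a)]
Along each normal geodesic, $h(0)=-H\le H_0$. Integrating \eqref{eq-riccati} and using \eqref{eq-hlower} gives $\int_0^{3\iota/4}|\hess t|^2\,ds\le C$. Since $\bdry_sg_s=2\hess t$, the metrics $g_s$ with $0\le s\le3\iota/4$ are uniformly equivalent. So the diffeomorphism
\[
\{\iota/2<t<3\iota/4\}\to\{0<t<\iota/4\},\qquad\gamma_p(s)\mapsto\gamma_p(s-\iota/2),
\]
changes the lengths of vectors by a factor of at most $L$, independent of $j$.

Let $p\in\bdry M_j$ and let $r$ be small. This map sends $B(\gamma_p(\iota/2+r),r)$ into $B(p,(L+1)r)$. By \eqref{eq-ahlfors}, $\vol B(p,(L+1)r)\ge cr^n$, uniformly in $p$, $j$ and $r$. The volume measures converge weakly to $\|T\|$, so every point of $X_\bdry$ has positive lower density. Hence $X_\bdry\subset Y$ and $X=Y$.
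\end{proof}

\subsection{A Cusp on the Boundary: Theorem \ref{thm-equal}(b)}

It is well known that the tip of a cusp is missing from a SWIF limit; see \cite{SW2,LaS}. The difficulty is to produce a cusp while keeping both $\ric\ge0$ and a uniform collar. We sharpen a cone slightly, which makes its radial Ricci curvature negative. We repair this with a conformal factor that is superharmonic on the cross section. Such a factor exists because the cross section has a boundary.

\begin{proof}[Proof of Theorem \ref{thm-equal}(b)]
First let $n=5$. Let $c=11/20$ and $\theta_1=8/5$, so that
\[
c^{-2}>3.3,\qquad \pi/2<\theta_1<c\pi.
\]
Let $h_1,h_2$ be two copies of the round metric of radius $c$ on $S^2$. Let $B$ be an open ball of radius $\theta_1$ in $(S^2,h_1)$, and let $\theta$ be the distance to its center. Define
\[
\xi(\theta)=6c^2\log\cos\frac\theta{2c},\qquad w(\theta)=-\sin\theta\int_0^\theta\frac{\xi(s)}{\sin^2s}\,ds .
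\]
These are smooth even functions on $[-\theta_1,\theta_1]$, so they are smooth on $\bar B$. Direct computation gives
\[
\Delta_{h_1}\xi=\xi''+c^{-1}\cot(\theta/c)\,\xi'=-3,\qquad w\cos\theta-w'\sin\theta=\xi .
\]
For a small $a>0$ put $u=\cos\theta+aw$ and $\phi=\frac12\log(u^2+u'^2)$. Then
\[
\phi=\tfrac12\log\big(1+2a\xi+a^2(w^2+w'^2)\big)=a\xi+O(a^2)\quad\text{in }C^2(\bar B).
\]
We take $a$ so small that $|\phi|\le\log2$, $u$ is decreasing on $[0,\theta_1]$, and $u(\theta_1)<0$. Note that $u(0)=1$. On $N=(0,1)\times B\times S^2$ define
\[
\hat g=d\rho^2+\rho^2h_1+\rho^{2+2a}h_2,\qquad g=e^{2\phi}\hat g,\qquad\tau=\rho\,u(\theta).
\]
By the choice of $\phi$ we have $|\nabla\tau|_g=1$. Also $|\nabla\rho|_g\le2$ and
\begin{equation}\label{eq-cusp}
\vol_g(\{\rho\le r\})\le Cr^{5+2a}.
\end{equation}

\claim{1}{If $a$ is small enough, then $\ric_g>0$ on $N$.}
The eigenvalues of $\rho^2\ric_{\hat g}$ on $\bdry_\rho$, on $TB$ and on $TS^2$ are, respectively,
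\[
-2a(1+a),\qquad c^{-2}-3-2a,\qquad c^{-2}\rho^{-2a}-(1+a)(3+2a).
\]
With all derivatives taken in $\hat g$,
\[
\ric_g=\ric_{\hat g}-3(\hess\phi-d\phi\otimes d\phi)-(\Delta\phi+3|\nabla\phi|^2)\hat g .
\]
As $\phi$ is a function on $B$, we have $d\phi(\bdry_\rho)=0$, $\hess\phi(\bdry_\rho,\bdry_\rho)=0$ and $\rho^2\Delta\phi=\Delta_{h_1}\phi=-3a+O(a^2)$. Moreover $\rho|\nabla\phi|$ and $\rho^2|\hess\phi|$ are $O(a)$, uniformly on $N$. Consider $\rho^2\ric_g$ in a $\hat g$-orthonormal frame that begins with $\bdry_\rho$. Its radial entry is $a+O(a^2)$, the other entries of its first row are $O(a)$, and the remaining block is at least $1/4$. Such a matrix is positive definite for small $a$.

\medskip
Fix such an $a$. Let $\chi$ be a smooth convex function on $[0,1]$ that vanishes on $[0,1/2]$ and has $\chi(3/4)\ge1$. Put
\[
G=\tau-\chi(\rho),\qquad M_j=\{G\ge1/j\}\subset(N,g).
\]
For each $\rho_0>0$ the set $\{G\ge0,\ \rho\ge\rho_0\}$ is compact. Hence $M_j$ is compact, since $\rho\ge1/j$ on it. Zero is a regular value of $G$. Indeed, $|\nabla G|=1$ where $\chi=0$, while $\bdry_\rho G=\chi/\rho-\chi'<0$ where $G=0$ and $\chi>0$. As $|\nabla G|=1$ on $\{\rho\le1/2\}$, compactness shows that all small positive values are regular too. So $M_j$ is a smooth orientable manifold with boundary for large $j$. It is connected, because $G$ decreases in $\theta$ and is concave in $\rho$.

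\claim{2}{There is $\iota>0$ such that $i_\bdry(M_j)\ge\iota$ for all large $j$.}
Let $p\in\bdry M_j$ with $\rho(p)\le1/4$, and let $\gamma$ be the integral curve of $\nabla\tau$ from $p$. For $s\le1/16$ we have $\rho(\gamma(s))\le3/8$ and $G(\gamma(s))=1/j+s$. A path of length less than $s$ from $\gamma(s)$ stays in $\{\rho<1/2\}$, where $|\nabla G|=1$. So it cannot reach $\bdry M_j$, and $t(\gamma(s))=s$.

Near the compact set $\{G=0,\ \rho\ge1/8\}$, the hypersurfaces $\bdry M_j$ converge smoothly to $\{G=0\}$. So the tubular neighborhood theorem gives a uniform bound at the points with $\rho(p)\ge1/4$.

\claim{3}{There are $\delta\in(0,\iota)$, $D>0$ and $q\in N$ such that $q\in M_j^\delta$ and $\diam(M_j^\delta,d_{M_j^\delta})\le D$ for all large $j$.}
Fix $q$ with $G(q)>0$, and $\delta<\iota/3$ with $q\in M_j^{2\delta}$ for large $j$. By increasing $\theta$ one reaches $\bdry M_j$ within length $2\rho\theta_1$. So $t\le4\rho$, and $M_j^\delta$ lies in the fixed compact set $\{G\ge0,\ \rho\ge\delta/4\}$. Consequently $\{t\ge2\delta\}$ is covered by a bounded number of balls of radius $\delta/2$ centered in it, and these balls lie in $M_j^\delta$. The set $\{t\ge2\delta\}$ is connected, because $M_j$ retracts onto it along the normal geodesics. So its diameter for $d_{M_j^\delta}$ is bounded. The same geodesics join every point of $M_j^\delta$ to it within length $\delta$.

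\medskip
The ball $B(q,\delta)$ does not depend on $j$. The volumes are bounded by \eqref{eq-cusp}, and the boundary areas by \eqref{eq-area}. So the sequence satisfies the hypotheses of Theorem \ref{thm-collar} with $\eps=0$, and those of \cite[Theorem 1.3]{Per}.

Choose $o_j\in M_j$ with $\theta=0$ and $\rho=1/j$, and pass to a subsequence so that $o_j\to o\in X$. Since $B(o_j,2r)\subset\{\rho\le1/j+4r\}$, the estimates \eqref{eq-upper} and \eqref{eq-cusp} give
\[
\|T\|(B(o,r))\le\liminf_{j\to\infty}\vol B(o_j,2r)\le Cr^{5+2a}.
\]
Therefore $o\notin Y$. For $n>5$, take the product of $M_j$ with a fixed flat $(n-5)$-torus. All the hypotheses persist, and the same argument gives the bound $Cr^{n+2a}$ at the points over $o$.
\end{proof}

\begin{rmrk}
By Bishop--Gromov, these manifolds cannot be realized as domains in complete $n$-manifolds with a common lower Ricci bound, and their limit is not a noncollapsed RCD space. So Theorem \ref{thm-collar} cannot be reduced to those settings. We leave open whether $X\neq Y$ can occur for $\eps=0$ and $n\le4$, and whether $X_\bdry$ is always countably $\Hm^{n-1}$ rectifiable when $\eps=0$.
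\end{rmrk}

\end{document}
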